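\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\title{A short proof of convex uniqueness\\
in the planar $(1+4)$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Xiao: if four satellites have sufficiently small total mass relative to a primary, then each directed hull order carries exactly one strictly convex central configuration, and this configuration is nondegenerate. The smallness condition does not involve the ratios of the satellite masses. The proof rests on one a priori estimate, which says that in a convex configuration the tidal forces between satellites are uniformly small and their chords are uniformly close in direction to chords of a circle. From it we deduce directly that the Hessian is positive definite and that no three satellites are collinear. The number of solutions is then constant, and we compute it at a mass ratio for which the coorbital potential is a convex function. Collision limits are neither classified nor regularized.
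\end{abstract}

\section{Introduction}\label{sec:intro}

When all masses but one tend to zero, the small bodies of a planar central configuration gather on a circle about the large one. The limiting coorbital problem is treated in~\cite{CLN,Moeckel94,RS}, and Albouy and Fu~\cite{AF} classified its solutions for four equal satellites. Convex uniqueness for three small satellites is due to Corbera, Cors, Llibre and Moeckel~\cite{CCLM}; Tomar~\cite{Tomar} has since obtained it for four arbitrary masses. For four satellites, Xiao~\cite{Xiao} proved convex uniqueness uniformly in the mass ratios. That proof, the only one we know, sorts the collision limits into pairs, triples and nested pairs, builds a regularizing chart for each, and factors the signed areas in these charts.

We prove Xiao's theorem without these constructions. The masses are
\begin{equation}\label{eq:masses}
 m_0=1,\qquad (m_1,\dots,m_4)=\eps\mu,\qquad
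 \mu\in\M=\{\mu\in\R_{>0}^4:\mu_1+\dots+\mu_4=1\}.
\end{equation}

\begin{theorem}\label{thm:main}
Some constant $\delta_0>0$ has the following property. Let $\mu\in\M$, let $0<\eps<\delta_0$, and let $(\ell_1,\dots,\ell_4)$ be a permutation of $(1,2,3,4)$. Up to translations, rotations and positive scaling, there is exactly one strictly convex central configuration with masses \eqref{eq:masses} and counterclockwise hull order $(0,\ell_1,\ell_2,\ell_3,\ell_4)$. At this configuration the constrained Hessian on the six-dimensional shape space is positive definite, and in particular nondegenerate.
\end{theorem}

The main step is Proposition~\ref{prop:tidal}. If $\rho_i$ are the distances to the primary and $r_{ij}$ the distances between satellites, it gives $m_j=O(\eps r_{ij}^3)$ and $\rho_j-\rho_i=o(r_{ij})$, however the satellites cluster. These two bounds let us estimate the Hessian at the actual solution, with no limiting problem, and they reduce strict convexity to Rolle's theorem. It then remains to count solutions for one mass ratio. For $1:3:3:1$ this is elementary, so the classification~\cite{AF} used in~\cite{Xiao} is not needed. As in~\cite{Xiao}, the constant $\delta_0$ is not explicit.

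Several ideas are borrowed, although everything used is proved below. The cycle argument in Lemma~\ref{lem:angular} adapts \cite[Lemma~2.1]{Xiao} from the coorbital equations to the full ones. The angular bounds in Lemma~\ref{lem:limit} follow \cite[Proposition~4.1]{Xiao}. Proposition~\ref{prop:tidal} merges into one induction the sign and averaging arguments that occur case by case in \cite[Propositions~4.2--4.4]{Xiao}; for earlier work on clusters see~\cite{Moeckel97,MZ}. The passage from nondegeneracy to uniqueness by continuation in the masses is standard~\cite{CCLM,Tomar}.

\section{A convex coorbital potential}\label{sec:coorbital}

Let $h=\pi/3$ and $\phi(r)=r^{-1}+r^2/2$. For $0<t<2\pi$ and $r=2\sin(t/2)$, define
\begin{equation}\label{eq:kernel}
 v(t)=\phi(r),\qquad f(t)=-v'(t)=(r^{-3}-1)\sin t,\qquad
 \kappa(t)=v''(t)=\frac{8-r^2}{4r^3}+\cos t.
\end{equation}
On $(0,\pi]$ both terms of $\kappa$ decrease strictly and the first is positive. Hence $\kappa(t)>\cos t$ there, and $\kappa\ge\kappa(h)=9/4$ on $(0,h]$. Integrating $f'=-\kappa$ up to the zeros $h$ and $\pi$ of $f$, we get
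\begin{equation}\label{eq:tangent}
 f(t)\le(h-t)\kappa(t)\quad(0<t\le h),\qquad
 f(t)<(\pi-t)\kappa(t)\quad(h<t<\pi).
\end{equation}

For angles $0=\theta_1<\theta_2<\theta_3<\theta_4$ we write $t_{ij}=\theta_j-\theta_i$, and we call $g_k=\theta_{k+1}-\theta_k$ the gaps. Put
\[
 \mu^*=\tfrac18(1,3,3,1),\qquad V(g)=\sum_{i<j}\mu_i^*\mu_j^*v(t_{ij}).
\]

\begin{lemma}\label{lem:base}
On $(0,h]^3$ the Hessian of $V$ is positive definite, and $V$ has exactly one critical point $g^*$ there. This point lies in $(0,h)^3$.
\end{lemma}
\begin{proof}
On the cube, $\kappa(t_{ij})$ is at least $9/4$, $-1/2$, $-1$ for $j-i=1,2,3$, respectively. The value of the form $64D^2V$ at $(x,y,z)$ is therefore at least
\begin{multline*}
 \tfrac94(3x^2+9y^2+3z^2)-\tfrac32\bigl((x+y)^2+(y+z)^2\bigr)-(x+y+z)^2\\
 \ge\bigl(\tfrac{27}4-3-3\bigr)(x^2+z^2)+\bigl(\tfrac{81}4-6-3\bigr)y^2,
\end{multline*}
and the last form is positive definite. So there is at most one critical point. Since $V\to\infty$ when a gap tends to zero, $V$ attains a minimum on $(0,h]^3$. On the face $g_k=h$ we have
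$\partial V/\partial g_k=-\sum_{i\le k<j}\mu_i^*\mu_j^*f(t_{ij})>0$,
because all these $t_{ij}$ lie in $[h,\pi]$ and one lies in $(h,2h]$. Thus the minimum is interior.
\end{proof}

\section{Full equations and a reference branch}\label{sec:equations}

Let $q_0,\dots,q_4\in\R^2$ be the positions, $r_{ij}=|q_i-q_j|$, $U=\sum_{i<j}m_im_j/r_{ij}$, and let $I$ be the moment of inertia about the center of mass. A configuration is central if $\nabla U+\frac\lambda2\nabla I=0$, where necessarily $\lambda=U/I>0$. Exactly one rescaling makes $\lambda$ equal to the total mass $1+\eps$. We therefore look for critical points of
\[
 G=U+\tfrac12(1+\eps)I=\sum_{0\le i<j\le4}m_im_j\phi(r_{ij}).
\]
Relabeling the satellites preserves $\M$, so it is enough to treat the order $(0,1,2,3,4)$. From now on all labels lie in $\{1,2,3,4\}$.

With $e(t)=(\cos t,\sin t)$ and $e^\perp=e'$, we remove translations and rotations by taking $q_0=0$, $q_i=\rho_ie(\theta_i)$ and $\theta_1=0$. Then
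\begin{equation}\label{eq:G}
 G=\sum_im_i\phi(\rho_i)+\sum_{i<j}m_im_j\phi(r_{ij})
\end{equation}
is a function of $y=(\rho_1,\dots,\rho_4,\theta_2,\theta_3,\theta_4)$, and $D^2G$ denotes its Hessian in these seven variables. The shape space is locally a level set of $I$ in these variables, and $G-U$ is constant on that set. At a critical point of $G$, the constrained Hessian is thus the restriction of $D^2G$ to a hyperplane.

We call a critical point of $G$ an \emph{admissible solution} if
\begin{equation}\label{eq:admissible}
 0=\theta_1<\theta_2<\theta_3<\theta_4<\pi,\qquad
 \Delta_{ijk}:=\det(q_j-q_i,q_k-q_i)\ge0\quad(i<j<k).
\end{equation}
The strictly convex central configurations of the given order are exactly the admissible solutions for which these four determinants are positive.

Put $K(q)=(|q|^{-3}-1)q=-\nabla\phi(|q|)$. At a critical point,
\begin{equation}\label{eq:force}
 K(q_i)+\sum_{j\ne i}m_jK(q_i-q_j)=0.
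\end{equation}
Since $K$ is odd, averaging over a nonempty set $J$ of labels, of total mass $m_J$, gives
\begin{equation}\label{eq:average}
 \sum_{k\in J}\frac{m_k}{m_J}\Bigl[K(q_k)+\sum_{l\notin J}m_lK(q_k-q_l)\Bigr]=0.
\end{equation}

For the angular equations, let $r^2=\rho^2+\varrho^2-2\rho\varrho\cos t$ and
$\beta(\rho,\varrho,t)=-\partial_t\phi(r)=\rho\varrho(r^{-3}-1)\sin t$.
Then $\beta(1,1,t)=f(t)$ for $0<t<2\pi$, and
\begin{equation}\label{eq:beta}
 \begin{aligned}
 -\partial_t\beta&=3\rho^2\varrho^2r^{-5}\sin^2t-\rho\varrho(r^{-3}-1)\cos t,\\
 -\partial_\rho\beta&=\varrho\bigl[1+\tfrac12r^{-3}+\tfrac32(\rho^2-\varrho^2)r^{-5}\bigr]\sin t.
 \end{aligned}
\end{equation}
The matrix $B$ with entries $B_{ij}=\beta(\rho_i,\rho_j,t_{ij})$ and $B_{ii}=0$ is skew. Under \eqref{eq:admissible}, $B_{ij}$ has the sign of $1-r_{ij}$ for $i<j$. Differentiating $G$ in the angles and in the gaps, we find that at a critical point
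\begin{equation}\label{eq:torque}
 \sum_jB_{ij}m_j=0\quad(1\le i\le4),\qquad
 \sum_{i\le k<j}m_im_jB_{ij}=0\quad(1\le k\le3).
\end{equation}

\begin{proposition}\label{prop:branch}
Let $y^*$ have unit radii and gaps $g^*$. There is a neighborhood $W$ of $y^*$ in which, for $\mu=\mu^*$ and every small $\eps>0$, there is exactly one admissible solution.
\end{proposition}
\begin{proof}
The equations $m_i^{-1}\partial G/\partial\rho_i=0$ and $\eps^{-2}\partial G/\partial g_k=0$ extend smoothly to $\eps=0$. There the first four become $\phi'(\rho_i)=0$, and at unit radii the last three become $\nabla V=0$. Their Jacobian at $y^*$ is block triangular, with invertible diagonal blocks $3\,\mathrm{Id}$ and $D^2V(g^*)$. The implicit function theorem applies. Finally, $y^*$ consists of distinct points of an open unit semicircle, so all nearby configurations satisfy \eqref{eq:admissible}.
\end{proof}

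\section{Uniform geometry and tidal bounds}\label{sec:tidal}

A \emph{test sequence} is a sequence of admissible solutions, with $\eps\to0$ and arbitrarily varying $\mu\in\M$, along which the quotient of any two of the positive numbers $1$, $\rho_i$, $r_{ij}$, $t_{ij}$ $(i<j)$ converges in $[0,\infty]$. Every sequence of admissible solutions with $\eps\to0$ contains a test sequence. Consequently, a property that holds eventually along every test sequence holds for all admissible solutions with $\eps$ below a constant independent of $\mu$.

In this section and the next we fix a test sequence and write $\bar\theta_i=\lim\theta_i$. Inequalities are meant for all late terms. The letter $c$ denotes positive constants which, like those in $O(\cdot)$, may depend on the sequence.

\begin{lemma}\label{lem:limit}
We have $\rho_i\to1$ for all $i$, $\bar\theta_{k+1}-\bar\theta_k\le h$ for $k=1,2,3$, and $0<\bar\theta_4<\pi$.
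\end{lemma}
\begin{proof}
Let $R=\max_j\rho_j$, fix $i$, and take $J=\{k:r_{ik}=o(\rho_i)\}$, which contains $i$. For $k\in J$ and $l\notin J$ we have $K(q_k)=K(q_i)+o(\rho_i^{-2}+\rho_i)$ and $c\rho_i\le r_{kl}\le2R$. Since $m_l\le\eps$, equation \eqref{eq:average} yields
\[
 |\rho_i^{-2}-\rho_i|=|K(q_i)|=o(\rho_i^{-2}+R).
\]
Applied to the largest radius, this says $|1-R^3|=o(1+R^3)$, so $R\to1$. It then gives $|1-\rho_i^3|=o(1)$ for every $i$.

If $\bar\theta_{k+1}-\bar\theta_k>h$, all terms of the second sum in \eqref{eq:torque} are negative; if $\bar\theta_4=0$, all are positive. Both are impossible. If $\bar\theta_4=\pi$, every gap tends to $h$. Then $B_{13}$ and $B_{24}$ tend to $f(2h)\ne0$, and the other entries above the diagonal tend to zero. So $B$ is eventually invertible, contrary to the first equation in \eqref{eq:torque}.
\end{proof}

With $\psi=(\theta_i+\theta_j)/2$, a chord is given by
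\begin{equation}\label{eq:chord}
 q_j-q_i=(\rho_j-\rho_i)\cos(t_{ij}/2)\,e(\psi)+(\rho_i+\rho_j)\sin(t_{ij}/2)\,e^\perp(\psi).
\end{equation}
In particular $t_{ij}=O(r_{ij})$, and $r_{ij}\to0$ exactly when $\bar\theta_i=\bar\theta_j$.

\begin{proposition}\label{prop:tidal}
For all $i\ne j$,
\begin{equation}\label{eq:tidal}
 m_j=O(\eps r_{ij}^3),\qquad \rho_j-\rho_i=o(r_{ij}).
\end{equation}
\end{proposition}
\begin{proof}
Fix $i$, and write $e=e(\bar\theta_i)$, $e^\perp=e^\perp(\bar\theta_i)$. Call a label $p$ \emph{far} if $\bar\theta_p\ne\bar\theta_i$. By Lemma~\ref{lem:limit}, far labels exist, they satisfy \eqref{eq:tidal}, and $s_p:=\sin(\bar\theta_p-\bar\theta_i)\ne0$ for each of them. Let $\sigma\in(0,\eps]$ be their total mass. For the remaining labels $j\ne i$ we prove the stronger statement
\begin{equation}\label{eq:induction}
 m_j=O(\sigma r_{ij}^3),\qquad \rho_j-\rho_i=o(r_{ij}),
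\end{equation}
by induction from larger to smaller orders of magnitude of $r_{ij}$.

Put $d=r_{ij}\to0$ and $C=\{k:r_{ik}=O(d)\}$, so that $i,j\in C$. Call $p$ \emph{near} if it is neither far nor in $C$. Every $p\notin C$ has $d=o(r_{ip})$, so we may assume \eqref{eq:induction} for the near labels. Hence
\begin{equation}\label{eq:outside}
 m_p=O(\sigma r_{ip}^3),\qquad \rho_p-\rho_i=o(r_{ip})\qquad(p\notin C).
\end{equation}
Within $C$, formula \eqref{eq:chord} reads
\begin{equation}\label{eq:inside}
 q_l-q_k=(\rho_l-\rho_k)e+t_{kl}e^\perp+o(d)\qquad(k,l\in C).
\end{equation}

We begin with the mass bound. Let $a=\min C$ and $b=\max C$. The difference of rows $a$ and $b$ in \eqref{eq:torque} is
\[
 \sum_{k\in C}m_k(B_{ak}+B_{kb})=\sum_{p\notin C}m_p(B_{bp}-B_{ap}).
\]
For $k\le l$ in $C$ we have $B_{kl}\ge c\,t_{kl}d^{-3}$, so the left side is at least $c\,m_Ct_{ab}d^{-3}$. On the right, apply the mean value theorem to $\beta(\rho,\rho_p,\theta_p-\theta)$ on the segment from $(\rho_a,\theta_a)$ to $(\rho_b,\theta_b)$. This segment stays within $O(d)$ of $(\rho_i,\theta_i)$. In \eqref{eq:beta} we therefore have $r/r_{ip}\to1$, $\sin t=O(r)$ and $\rho-\rho_p=o(r)$. It follows that $\partial_t\beta=O(r_{ip}^{-3})$ for all $p\notin C$, that $\partial_\rho\beta=o(r_{ip}^{-3})$ for near $p$, and that $\partial_\rho\beta\to-\gamma_ps_p$ with a constant $\gamma_p>1$ for far $p$. With \eqref{eq:outside} we obtain
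\begin{equation}\label{eq:key}
 c\,\frac{m_Ct_{ab}}{d^3}\le-\sum_{p\text{ far}}m_p\gamma_ps_p(\rho_b-\rho_a)+O(\sigma t_{ab})+o(\sigma d).
\end{equation}

Suppose that $t_{ab}=o(d)$, and let $p$ be far. Then $p<a$ or $p>b$, so \eqref{eq:admissible} and \eqref{eq:inside} give
\[
 0\le\det(q_l-q_k,q_p-q_k)=s_p(\rho_l-\rho_k)+o(d)\qquad(k\le l\text{ in }C).
\]
For $\{k,l\}=\{i,j\}$ we have $|\rho_l-\rho_k|=d+o(d)$, and therefore $s_p(\rho_l-\rho_k)=|s_p|d+o(d)$. Adding the inequalities for $(a,k)$ and $(l,b)$ gives $s_p(\rho_b-\rho_a)\ge cd$. This holds for every far $p$, so the right side of \eqref{eq:key} is negative, a contradiction. Thus $t_{ab}\ge cd$. As the right side of \eqref{eq:key} is $O(\sigma d)$, we conclude that $m_j\le m_C=O(\sigma d^3)$.

For the radial bound, consider the field
\[
 A(q)=K(q)+\sum_{p\notin C}m_pK(q-q_p).
\]
By \eqref{eq:outside}, $DA\to DK(e)=-3ee^T$ uniformly on the convex hull of the $q_k$, $k\in C$. Apply \eqref{eq:average} to $J=\{k:r_{ik}=o(d)\}$. For $k\in J$ we have $A(q_k)=A(q_i)+o(d)$, and the labels in $C\setminus J$ contribute $O(m_Cd^{-2})=o(d)$. Hence $A(q_i)=o(d)$. The set $\{k:r_{jk}=o(d)\}$ gives $A(q_j)=o(d)$ in the same way. Subtracting, we get $e\cdot(q_j-q_i)=o(d)$, and so $\rho_j-\rho_i=o(d)$ by \eqref{eq:inside}.
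\end{proof}

Combining \eqref{eq:chord} with \eqref{eq:tidal}, we have for all $i<j$
\begin{equation}\label{eq:direction}
 \frac{2\sin(t_{ij}/2)}{r_{ij}}\to1,\qquad
 \frac{q_j-q_i}{r_{ij}}\to e^\perp\Bigl(\frac{\bar\theta_i+\bar\theta_j}2\Bigr).
\end{equation}

\section{Positivity of the Hessian and strict convexity}\label{sec:hessian}

Put $\kappa_{ij}=-\partial_t\beta(\rho_i,\rho_j,t_{ij})$. For $u\in\R^4$ write $u_{ij}=u_j-u_i$ and
\[
 Y(u)=\sum_{i<j}m_im_jr_{ij}^{-3}u_{ij}^2.
\]

\begin{lemma}\label{lem:angular}
Eventually, $\sum_{i<j}m_im_j\kappa_{ij}u_{ij}^2\ge cY(u)$ for all $u\in\R^4$.
\end{lemma}
\begin{proof}
Give the edge $ij$ of the complete graph on the four labels the length $T_{ij}=|\bar\theta_j-\bar\theta_i|<\pi$, and call it \emph{long} if $T_{ij}>h$. For a fixed $\eta>0$ set
\[
 \lambda_{ij}=\frac1{h+\eta-T_{ij}}\quad(T_{ij}\le h),\qquad
 \lambda_{ij}=-\frac1{\pi+3\eta-T_{ij}}\quad(T_{ij}>h).
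\]
It suffices to show that, if $\eta$ is small enough,
\begin{equation}\label{eq:split}
 \kappa_{ij}-\lambda_{ij}|B_{ij}|\ge c\,r_{ij}^{-3}\quad(i<j),\qquad
 \sum_{i<j}m_im_j|B_{ij}|\lambda_{ij}u_{ij}^2\ge0.
\end{equation}

If $T_{ij}=0$, then \eqref{eq:beta} and \eqref{eq:direction} give $r_{ij}^3\kappa_{ij}\to2$, while $r_{ij}^3B_{ij}\to0$. If $T=T_{ij}>0$, then $\kappa_{ij}-\lambda_{ij}|B_{ij}|$ tends to
\[
 \kappa(T)-\frac{f(T)}{h+\eta-T}\quad(T\le h),\qquad
 \kappa(T)-\frac{f(T)}{\pi+3\eta-T}\quad(T>h).
\]
By \eqref{eq:tangent}, the first number is positive for every $\eta>0$, and the second for small $\eta$. This proves the first inequality in \eqref{eq:split}.

For the second, direct an edge from $i$ to $j$ when $B_{ij}>0$, and let it carry the flow $m_im_jB_{ij}$. By \eqref{eq:torque}, inflow equals outflow at each vertex. Such a flow is a positive combination of simple directed cycles: follow edges until a vertex repeats, subtract the least flow on the resulting cycle, and iterate. So we need only show that $\sum\lambda_{ij}u_{ij}^2\ge0$ over each simple directed cycle. This is clear if the cycle has no long edge.

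In a cycle, the edges that raise the label and those that lower it have equal total length. Long edges eventually lower the label, since they have $r_{ij}>1$. A cycle has at most four edges, so two long edges would have to be balanced by at most two edges of length at most $h$, which is impossible. There remains the case of one long edge, of length $T$, and $n\le3$ other edges, with lengths $T_s\le h$ and increments $w_s$ of $u$. The triangle inequality gives $\sum_sT_s\ge T$, whence $\sum_s(h+\eta-T_s)\le\pi+3\eta-T$. By the Cauchy--Schwarz inequality,
\[
 \sum_{s=1}^n\frac{w_s^2}{h+\eta-T_s}\ge\frac{(w_1+\dots+w_n)^2}{\pi+3\eta-T}.
\]
The increment along the long edge is $-(w_1+\dots+w_n)$, so this is the required inequality.
\end{proof}

\begin{proposition}\label{prop:hessian}
Eventually $D^2G$ is positive definite.
\end{proposition}
\begin{proof}
Let $\xi_i$ and $u_i$ be variations of $\rho_i$ and $\theta_i$, with $u_1=0$. Put $X=\sum_im_i\xi_i^2$ and $Y=Y(u)$; then $X+Y>0$ for a nonzero variation. All second derivatives of $\phi(r_{ij})$ in $(\rho_i,\rho_j,t_{ij})$ are $O(r_{ij}^{-3})$, and $\phi''(\rho_i)\to3$. By \eqref{eq:G}, the second variation of $G$ is
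\[
 (3+o(1))X+\sum_{i<j}m_im_j\Bigl[\kappa_{ij}u_{ij}^2
 +O(r_{ij}^{-3})\bigl(\xi_i^2+\xi_j^2+(|\xi_i|+|\xi_j|)|u_{ij}|\bigr)\Bigr].
\]
Proposition~\ref{prop:tidal} gives $\sum_{i<j}m_im_jr_{ij}^{-3}(\xi_i^2+\xi_j^2)=O(\eps X)$. By the Cauchy--Schwarz inequality, the mixed terms are then $O(\sqrt{\eps XY})$. With Lemma~\ref{lem:angular}, the second variation is at least $3X+cY-o(1)(X+Y)$, where $o(1)$ does not depend on the variation.
\end{proof}

For general masses, a convex five-body central configuration can have three collinear bodies~\cite{CH}. A dominant mass rules this out among the satellites.

\begin{proposition}\label{prop:strict}
Eventually $\Delta_{ijk}>0$ for all $i<j<k$.
\end{proposition}
\begin{proof}
Otherwise, along a subsequence, $q_i,q_j,q_k$ are collinear for fixed $i<j<k$. The chords $ij$ and $jk$ are parallel, so \eqref{eq:direction} forces $\bar\theta_i=\bar\theta_j=\bar\theta_k$. By Lemma~\ref{lem:limit}, the fourth satellite $q_p$ has a different limit. The line has a unit direction $\tau\to e^\perp(\bar\theta_i)$ and a unit normal $\nu\to e(\bar\theta_i)$. Define
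\[
 F(s)=\nu\cdot\bigl[K(q_i+s\tau)+m_pK(q_i+s\tau-q_p)\bigr].
\]
The mutual terms of the three collinear bodies in \eqref{eq:force} are orthogonal to $\nu$. Hence $F$ has three distinct zeros, all tending to $0$, and by Rolle's theorem $F''$ has a zero tending to $0$. On a fixed small interval about $0$, however, $F$ converges in $C^2$ to $(1+s^2)^{-3/2}-1$, whose second derivative at $0$ is $-3$. This is a contradiction.
\end{proof}

\section{Continuation in the masses and the uniform threshold}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Along every test sequence, the solutions are eventually strictly convex, have positive definite $D^2G$, and satisfy
\begin{equation}\label{eq:compact}
 \tfrac12\le\rho_i\le2,\qquad t_{ij}^3\ge m_j\quad(i<j),\qquad \theta_4\le\pi-\eps.
\end{equation}
The first two properties are Propositions~\ref{prop:strict} and~\ref{prop:hessian}; the bounds follow from Lemma~\ref{lem:limit}, \eqref{eq:tidal} and \eqref{eq:direction}. Hence there is $\delta_0>0$ such that all three properties hold for every admissible solution whose masses lie in the convex set
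\[
 P=\{m\in\R_{>0}^4:m_1+\dots+m_4<\delta_0\}.
\]
By Section~\ref{sec:equations}, the constrained Hessians of these solutions are positive definite. It remains to show that the number $N(m)$ of admissible solutions is one for each $m\in P$.

By \eqref{eq:compact}, the admissible solutions over a compact subset of $P$ stay in a compact part of the region $\rho_i>0$, $0<\theta_2<\theta_3<\theta_4<\pi$. The conditions $\nabla G=0$ and $\Delta_{ijk}\ge0$ are closed there, so the corresponding pairs $(m,y)$ form a compact set. Nondegeneracy now shows that $N(m)$ is finite. By the implicit function theorem, each solution has a locally unique continuation to nearby masses, and the continuation is admissible because strict convexity is an open condition. Compactness excludes any other admissible solution for nearby masses. Thus $N$ is locally constant, and hence constant on $P$.

Finally take $\mu=\mu^*$. Along a test sequence with these ratios, $m_j\ge\eps/8$, so \eqref{eq:tidal} gives $r_{ij}\ge c$. By Lemma~\ref{lem:limit}, the radii tend to one and the gaps tend to a point of $(0,h]^3$. Dividing the second equation in \eqref{eq:torque} by $\eps^2$ and passing to the limit shows that this point is critical for $V$. By Lemma~\ref{lem:base}, the sequence converges to $y^*$. Therefore, for small $\eps$, every admissible solution with masses $\eps\mu^*$ lies in $W$, and Proposition~\ref{prop:branch} gives $N(\eps\mu^*)=1$. So $N=1$ on $P$.
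\end{proof}

\begin{thebibliography}{99}

\bibitem{AF}
A.~Albouy and Y.~Fu,
\emph{Relative equilibria of four identical satellites},
Proc. R. Soc. A \textbf{465} (2009), 2633--2645.

\bibitem{CLN}
J.~Casasayas, J.~Llibre and A.~Nunes,
\emph{Central configurations of the planar $1+n$ body problem},
Celestial Mech. Dynam. Astronom. \textbf{60} (1994), 273--288.

\bibitem{CH}
K.-C.~Chen and J.-S.~Hsiao,
\emph{Convex central configurations of the $n$-body problem which are not strictly convex},
J. Dynam. Differential Equations \textbf{24} (2012), 119--128.

\bibitem{CCLM}
M.~Corbera, J.~M.~Cors, J.~Llibre and R.~Moeckel,
\emph{Bifurcation of relative equilibria of the $(1+3)$-body problem},
SIAM J. Math. Anal. \textbf{47} (2015), 1377--1404.

\bibitem{MZ}
M.~Moczurad and P.~Zgliczy\'nski,
\emph{Central configurations on the plane with $N$ heavy and $k$ light bodies},
arXiv:2109.09110 (2021).

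\bibitem{Moeckel94}
R.~Moeckel,
\emph{Linear stability of relative equilibria with a dominant mass},
J. Dynam. Differential Equations \textbf{6} (1994), 37--51.

\bibitem{Moeckel97}
R.~Moeckel,
\emph{Relative equilibria with clusters of small masses},
J. Dynam. Differential Equations \textbf{9} (1997), 507--533.

\bibitem{RS}
S.~Renner and B.~Sicardy,
\emph{Stationary configurations for co-orbital satellites with small arbitrary masses},
Celestial Mech. Dynam. Astronom. \textbf{88} (2004), 397--414.

\bibitem{Tomar}
T.~S.~Tomar,
\emph{Uniqueness of four-body convex central configurations for all masses},
arXiv:2609.35632 (2026).

\bibitem{Xiao}
K.~Xiao,
\emph{Uniqueness of convex central configurations in the planar $(1+4)$-body problem},
arXiv:2610.04563 (2026).

\end{thebibliography}

\end{document}
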